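\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tsens}{\mathcal{T}_{\rm sensitivity}}
\newcommand{\Tprep}{\mathcal{T}_{\rm prep}}
\newcommand{\Tquery}{\mathcal{T}_{\rm query}}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{Quantum Sensitivity Sampling without Intermediate Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Woodruff and Zhang showed that a quantum algorithm can construct a sensitivity sampling coreset of size $s$ for $n$ points with $\wt O(\sqrt{ns})$ queries. Their proof builds coresets along a chain of random halves of the input. We give a simpler proof that uses neither the chain nor any intermediate coreset.
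\begin{itemize}
\item \textbf{Estimating sensitivities:} Each sampling probability is repeatedly multiplied by the sensitivity of its point in a small fresh sample. Two expectation bounds analyze the whole iteration.
\item \textbf{Drawing the coreset:} Only the last sample has to be accurate. A Chernoff bound and a union bound show that it is, with no symmetrization.
\item \textbf{Weaker requirements:} The same proof works when the sensitivity oracle returns only upper bounds of small sum, and its size and time bounds need no conditioning on success.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $A=\{a_1,\ldots,a_n\}\subset\R^d$, let $X$ be a universe of candidate solutions, and write $f_i(x)=\cost(a_i,x)\geq0$ and $F(x)=\sum_i f_i(x)$. An \emph{$\epsilon$-coreset} is a weighted subset of $A$ whose cost is within a factor $1\pm\epsilon$ of $F(x)$ at every $x\in X$. \emph{Sensitivity sampling}~\cite{ls10,fl11} obtains one by keeping $a_i$ with probability proportional to an upper bound on its sensitivity $s_i=\sup_x f_i(x)/F(x)$.

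Grover search draws such a sample in sublinear time once the probabilities can be evaluated~\cite{aw22}. The obstacle is that each $s_i$ depends on the whole input. Song, Woodruff and Zhang~\cite{swz25} overcome it by extending repeated halving~\cite{clm15,ag23} from leverage scores to general costs. They estimate sensitivities from a coreset of a random half of the input, which is itself built recursively. Their analysis must therefore certify a coreset at every level, control the effect of its error on the next level, and bound all costs conditionally on these events.

Do the intermediate samples have to approximate anything? We show that they do not, and obtain a simpler proof of the main theorem of~\cite{swz25}, their Theorem~1.1.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Let $\epsilon,\delta\in(0,1)$, let $S$ bound the total sensitivity, and let $\dim(X)$ be the shatter exponent of the induced range space. Suppose that one sensitivity in a weighted set of at most $s$ points can be approximated within a constant factor in time $\Tsens(s,X)$. Then a quantum algorithm outputs a weighted subset of expected size at most
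\[
s=\wt O\big(\epsilon^{-2}\dim(X)\,S\log(1/\delta)\big)
\]
that is an $\epsilon$-coreset of $A$ with probability at least $1-\delta$. In expectation, it uses $\wt O(\sqrt{ns})$ queries to $A$ and $\wt O(\sqrt{ns})\cdot\Tsens(s,X)$ time, plus $O(\log n)$ times the cost of preparing the oracle on $s$ points.
\end{theorem}

As in the formal statements of~\cite{swz25}, the bound $S$ applies to subsets as well as to $A$. Remark~\ref{rem:hyp} checks that we assume no more than they do. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[!ht]
\caption{The two proofs of Theorem~\ref{thm:informal}. Here $D=\dim(X)$.}
\label{tab:compare}
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
 & Previous~\cite{swz25} & This paper \\ \hline
Intermediate samples & coresets of nested random halves & no accuracy required \\ \hline
Their expected size & $O(S(D\log n+\log(1/\delta)))$ & $O(S)$ \\ \hline
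Carried between rounds & a success event & two expectations \\ \hline
Accuracy for all $x$ & symmetrization, used at every level & union bound, used once \\ \hline
Oracle & two-sided & one-sided suffices \\ \hline
Expected size and time & conditional on success & unconditional \\ \hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Our contributions.}
\begin{itemize}
\item We analyze a multiplicative update whose output $q$ satisfies $\E\|q\|_1=O(S)$ and $\E[s_i/q_i]\leq1$ for every $i$ (Lemma~\ref{lem:refine}). This is the new step, and it replaces the recursion.
\item We prove the required sampling guarantee by a direct union bound (Lemma~\ref{lem:sample}). Lemma~C.6 of~\cite{swz25} uses symmetrization to get $\log(t/\epsilon)$ in place of $\log n$ for a parameter $t$, but it is applied there only with $t=n$.
\item In~\cite{swz25}, Theorem~\ref{thm:informal} is deduced from an analysis of repeated halving for abstract weights (their Theorem~C.3). Our proof bypasses that statement. So that no generality is lost, we also prove it with its exact bounds (Theorem~\ref{thm:general}). In that part, the algorithm and the outline are theirs, and we only shorten the analysis.
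\end{itemize}

The closest earlier algorithm is the \emph{refinement sampling} of Cohen et al.~\cite{clm15}, later adapted to Christoffel functions by Herremans and Adcock~\cite{ha25}. It also improves its estimates from an undersampled set. The analysis in~\cite{clm15} keeps valid leverage score overestimates in every round and relies on matrix concentration and a row reweighting theorem. Our iterates need not be overestimates at all. Reweighting from small samples also appears in Clarkson's algorithm~\cite{cla95}, and implicit storage of iterated weights appears in~\cite{ag23}. Identity~\eqref{eq:insert} is a standard form of the sampling lemma~\cite{gw01}, and the same idea proves Theorem~1 of~\cite{clm15}. Integrating over level sets in Lemma~\ref{lem:sample} follows~\cite{fl11,swz25}.

\paragraph{Roadmap.}
Section~\ref{sec:tech} explains the idea, and Section~\ref{sec:conclusion} lists two questions. Appendix~\ref{sec:prelim} fixes the hypotheses, Appendix~\ref{sec:main} proves the main theorem, and Appendix~\ref{sec:general} treats abstract weights.

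\paragraph{Quantum computation model.}
The model is that of~\cite{aw22,ag23,swz25}. An algorithm has quantum query access to the points and to a classically written memory (QRAM). It may also query a uniformly random string, which can be simulated with polylogarithmic overhead~\cite[Claim~1]{aw22}. An oracle that needs random bits reads them from this string, so repeated calls give the same answer.

\section{Technical Overview}\label{sec:tech}

\subsection{A Multiplicative Update}
Start from $q_i=1$ for all $i$ and let a rate $p$ double from about $1/n$ to $1/2$. In each round, put each point $j$ in a sample $B$ with probability $pq_j$, give it weight $1/q_j$, and set
\[
q_i\ \gets\ q_i\cdot\big(\text{sensitivity of point $i$ in the weighted set $B\cup\{i\}$}\big).
\]
The sensitivities inside $B$ sum to at most $S$, and $B$ contains $i$ with probability $pq_i$. Hence the new values sum to at most $S/p$ in expectation, and the next sample is again small.

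The values also cannot fall too far. At any fixed $x$, the sample has expected cost $pF(x)$, \emph{whatever $q$ is}. One round therefore adds at most $p/s_i$ to $1/q_i$ in expectation, and the rates $p$ sum to less than $1$.

\subsection{From Expectations to a Coreset}
By Markov's inequality, each final $q_i$ is $\Omega(s_i)$ with constant probability. A scaled average of $O(\log(n/\delta))$ runs then dominates all sensitivities with high probability, and its expected sum is still $O(S)$. One more sample gives the coreset. No vector of length $n$ is ever written down, because $q_i$ can be recomputed from $a_i$ and the stored samples.

\section{Conclusion}\label{sec:conclusion}
Quantum sensitivity sampling needs only unbiased intermediate samples. We leave two questions.
\begin{itemize}
\item \textbf{Clustering.} The framework of~\cite{swz25} excludes clustering because it needs two-sided estimates. Remark~\ref{rem:onesided} removes this requirement. Is there a one-sided oracle fast enough to match their specialized clustering algorithm?
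\item \textbf{Total sensitivity.} Does Theorem~\ref{thm:informal} remain true if $S$ bounds the total sensitivity of $A$ alone, and not that of its subsets?
\end{itemize}

\appendix

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Assume $n\geq2$, and put $T=\lceil\log_2n\rceil$ and $N=2^T$. The notation $\wt O$ hides factors polylogarithmic in $n,d,1/\epsilon,1/\delta$. For $\pi\in[0,1]^n$, we write $B\sim\pi$ if $B\subseteq[n]$ contains each $i$ independently with probability $\pi_i$. The set $B\cup\{i\}$ is then independent of the event $i\in B$, so every function $\phi\geq0$ satisfies
\begin{align}\label{eq:insert}
\E\sum_{i\in B}\phi(i,B)=\sum_{i=1}^n\pi_i\,\E\,\phi(i,B\cup\{i\}).
\end{align}
We use the Chernoff bound in the form $\Pr[|Z-\mu|>\lambda]\leq2e^{-\lambda^2/(2\mu+\lambda)}$, where $Z$ is a sum of independent indicators with mean $\mu$, and $\lambda>0$.

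\subsection{Sensitivity and Dimension}

\begin{definition}[Sensitivity]\label{def:sens}
For $i\in B\subseteq[n]$ and positive weights $v$, let
\[
s_i(B,v)=\sup_{x\in X}\frac{v_if_i(x)}{\sum_{j\in B}v_jf_j(x)},\qquad\text{where }0/0=0.
\]
Thus $s_i=s_i([n],\mathbf 1)$. We let $S\geq1$ be a known bound on $\sum_{i\in B}s_i(B,v)$, valid for every $B$ and all rational weights in $[1,N]$.
\end{definition}

\begin{definition}[Dimension]\label{def:dim}
We let $D\geq1$ be such that, for each fixed $v\in\R^n_{\geq0}$, there are at most $n^D$ distinct sets $\{i:v_if_i(x)>r\}$ with $x\in X$ and $r\geq0$. By Definition~C.5 of~\cite{swz25}, one may take $D=\max\{1,\dim(X)\}$.
\end{definition}

\begin{assumption}[Oracle]\label{ass:oracle}
The oracle is prepared on a weighted set $(B,v)$ in time $\Tprep(|B|)$, linear in $|B|$. Given a point $a_i$ and its weight $v_i$, it returns a number $\wt s_i(B\cup\{i\},v)$ between $s_i(B\cup\{i\},v)$ and $\kappa\,s_i(B\cup\{i\},v)$, for a constant $\kappa\geq1$. A call takes time at most $\Tsens(s,X)$ if $|B\cup\{i\}|\leq s$.
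\end{assumption}

Any constant-factor approximation has this form after scaling. Since sensitivities are at most $1$, we truncate all answers at $1$.

\begin{remark}[Comparison of hypotheses]\label{rem:hyp}
Theorem~C.7 of~\cite{swz25} assumes a bound $S_0$ on the total sensitivity of every finite point set. If points may repeat, as they do in the lower bound instances there, then $S=S_0$ works: scale the weights to integers and read them as multiplicities. If $S_0$ is known only for unweighted subsets of $A$, then $S=2(T+1)S_0$ works. Indeed, split $B$ into $T+1$ classes by the value of $\lfloor\log_2v_i\rfloor$. Each $s_i(B,v)$ is at most twice the unweighted sensitivity of $i$ within its class. The $\wt O$ in Theorem~\ref{thm:informal} absorbs this factor, and Appendix~\ref{sec:general} avoids it.

The oracle in Theorem~C.3 of~\cite{swz25} also suffices. For $i\in B$ it reports $s_i(B,v)/v_i$. For $i\notin B$ it reports the sensitivity $\rho$ of $a_i$ when appended with weight one. With weight $v_i\geq1$, the sensitivity is $h(\rho)=v_i\rho/(1+(v_i-1)\rho)$. As $h$ is increasing and $h(\kappa\rho)\leq\kappa h(\rho)$, this conversion preserves the approximation factor.
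\end{remark}

\subsection{Quantum Primitives}
The only quantum subroutine is the following.

\begin{lemma}[Claims 1--3 of~\cite{aw22}]\label{lem:grover}
Let $\eta\in(0,1)$, and let the entries of $\pi\in[0,1]^n$ have $\wt O(1)$ bits. There is a quantum procedure $\textsc{QSample}(\pi)$ whose output equals a sample $B\sim\pi$ except with probability $\eta$. In expectation, it uses $\wt O(\sqrt{n(1+\|\pi\|_1)}\log(2/\eta))$ operations and evaluations of entries of $\pi$.
\end{lemma}

The procedure marks indices using coins from the random string and lists the marked ones by Grover search, which succeeds with probability at least $2/3$. Repeating the search $O(\log(2/\eta))$ times with the same coins, and keeping all indices verified to be marked, gives error $\eta$.

\section{A Quantum Multiplicative Sampling Algorithm for Coreset}\label{sec:main}

The two lemmas of this section are classical statements about exact samples. Errors of \textsc{QSample} are handled in Theorem~\ref{thm:main}.

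\begin{algorithm}[!ht]
\caption{Quantum multiplicative sampling for coreset. The vectors $q,u,\pi$ are stored implicitly.}
\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Refine}{$A$}
\State $q\gets(1,\ldots,1)$
\For{$p=2^{-T},2^{-T+1},\ldots,1/2$}
\State $B\gets\textsc{QSample}(pq)$
\State $q_i'\gets q_i\cdot\wt s_i(B\cup\{i\},1/q)$ for all $i$, rounded up to a positive multiple of $1/N$
\State $q\gets q'$
\EndFor
\State \Return $q$
\EndProcedure
\Statex
\Procedure{QCoreset}{$A,\epsilon,\delta$}
\State $R\gets$ the least power of two with $R\geq\log_2(3n/\delta)$
\State $g\gets\lceil12\epsilon^{-2}\ln(6n^D/\delta)\rceil$
\For{$r=1,\ldots,R$ independently}
\State $q^{(r)}\gets\textsc{Refine}(A)$, abandoned with $q^{(r)}=0$ as soon as some $|B|>96\kappa ST$
\EndFor
\State $u\gets\frac{64}{R}\sum_rq^{(r)}$, and $\pi_i\gets\min\{1,gu_i\}$ for all $i$
\State \Return $C\gets\textsc{QSample}(\pi)$, with weights $1/\pi_i$
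\EndProcedure
\end{algorithmic}
\end{algorithm}

In \textsc{Refine}, every $q_i$ stays in $\{1/N,2/N,\ldots,1\}$. Hence Definition~\ref{def:sens} covers the weights $1/q$, and all sampling probabilities have $\wt O(1)$ bits.

\begin{lemma}[Two expectations]\label{lem:refine}
The output $q$ of \textsc{Refine} satisfies the following.
\begin{enumerate}
\item[(a)] $\E\|q\|_1\leq3\kappa S$, and each sample $B$ of the run has $\E|B|\leq3\kappa S$.
\item[(b)] $\E[s_i/q_i]\leq1$ for every $i\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a round with rate $p$ and condition on the earlier rounds, so that $q$ is fixed and $B\sim pq$. With $\sigma_i=s_i(B\cup\{i\},1/q)$, the update satisfies
\[
q_i\sigma_i\leq q_i'\leq\kappa q_i\sigma_i+1/N.
\]

(a) By~\eqref{eq:insert},
\[
p\sum_{i=1}^nq_i\,\E\sigma_i=\E\sum_{i\in B}s_i(B,1/q)\leq S.
\]
Thus $2p\,\E\|q'\|_1\leq2\kappa S+1\leq3\kappa S$. The left side is the expected size of the next sample or, when $p=1/2$, the expected sum of the output. The first sample has expected size $n/N\leq1$.

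(b) Fix $i$ and $x$ with $f_i(x)>0$. Evaluating the supremum $\sigma_i$ at $x$ and using $q_i'\geq q_i\sigma_i$ gives
\[
\frac{f_i(x)}{q_i'}\leq\frac{f_i(x)}{q_i}+\sum_{j\in B\setminus\{i\}}\frac{f_j(x)}{q_j}.
\]
The last sum has expectation $p\,(F(x)-f_i(x))$, regardless of $q$. Initially $q_i=1$, and the rates sum to less than $1$. Summing over the rounds shows that the output satisfies $f_i(x)\,\E[1/q_i]\leq F(x)$. Divide by $F(x)$ and take the supremum over $x$.
\end{proof}

\begin{lemma}[Sampling by overestimates]\label{lem:sample}
Let $\epsilon,\delta\in(0,1)$, let $u_i\geq s_i$ for all $i$, and let $\pi_i=\min\{1,gu_i\}$ with $g\geq12\epsilon^{-2}\ln(2n^D/\delta)$. Then $C\sim\pi$, with weights $1/\pi_i$, is an $\epsilon$-coreset of $A$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
A point with $\pi_i=1$ causes no error, and one with $\pi_i=0$ has $f_i\equiv0$. Put $v_i=0$ for these points and $v_i=1/\pi_i$ for the others, so that $v_if_i(x)\leq F(x)/g$ for all $i$ and $x$. Let $M_{x,r}=\{i:v_if_i(x)>r\}$ and $\mu(M)=\sum_{i\in M}\pi_i$. For any one set $M$, the Chernoff bound gives
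\[
\big||C\cap M|-\mu(M)\big|\leq\tfrac\epsilon2\,(\mu(M)+g)
\]
except with probability $2e^{-\epsilon^2g/12}\leq\delta n^{-D}$. By Definition~\ref{def:dim}, this holds for all the sets $M_{x,r}$ with probability at least $1-\delta$. In that case, writing $v_if_i(x)=\int_0^{F(x)/g}\mathbf 1[i\in M_{x,r}]\,dr$, we get for every $x$
\begin{align*}
\Big|\sum_{i\in C}\frac{f_i(x)}{\pi_i}-F(x)\Big|
&=\Big|\int_0^{F(x)/g}\big(|C\cap M_{x,r}|-\mu(M_{x,r})\big)\,dr\Big|\\
&\leq\frac\epsilon2\Big(\sum_i\pi_iv_if_i(x)+F(x)\Big)\leq\epsilon F(x).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
Let $\epsilon,\delta\in(0,1)$, let $S$, $D$ and the oracle be as in Appendix~\ref{sec:prelim}, and let
\[
s=200\kappa gS=O\big(\epsilon^{-2}S\,(D\log n+\log(1/\delta))\big).
\]
The output of \textsc{QCoreset} has expected size at most $s$ and is an $\epsilon$-coreset of $A$ with probability at least $1-\delta$. The expected number of queries to $A$ is $\wt O(\sqrt{ns})$, and the expected time is
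\[
\wt O(\sqrt{ns})\cdot\Tsens(s,X)+O(\log n)\cdot\Tprep\big(S\log(n/\delta)\big).
\]
\end{theorem}

\begin{proof}
Suppose first that all samples are exact.

\emph{Correctness.} Fix $i$, and call a run \emph{bad} if it is abandoned or its output has $q_i<s_i/32$. For the analysis, let abandoned runs continue with exact sensitivities. By Lemma~\ref{lem:refine} and Markov's inequality, a run is bad with probability at most
\[
T\cdot\frac{3\kappa S}{96\kappa ST}+\frac1{32}=\frac1{16}.
\]
If $u_i<s_i$, then at least $R/2$ of the independent runs are bad. This has probability at most $2^R16^{-R/2}=2^{-R}\leq\delta/(3n)$. Hence $u_i\geq s_i$ for all $i$ except with probability $\delta/3$. Given such a $u$, Lemma~\ref{lem:sample} shows that $C$ is an $\epsilon$-coreset except with probability $\delta/3$.

\emph{Size.} Abandoning a run only decreases $u$. By Lemma~\ref{lem:refine}(a), $\E|C|=\E\|\pi\|_1\leq192\kappa gS\leq s-1$.

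\emph{Sampler errors.} Run each of the at most $RT+1$ calls of \textsc{QSample} with error $\delta/(3n(RT+1))$. The execution then agrees with the exact one except with probability $\delta/(3n)$, so the total failure probability is at most $\delta$. Sample sizes and sums of sampling probabilities lie in $[0,n]$, so their expectations grow by at most $1$.

\emph{Running time.} Store each sample $B$ with its weights and its prepared oracle. To evaluate $q_i$ or $\pi_i$, read $a_i$ and replay its updates. This takes at most $RT=\wt O(1)$ oracle calls, each on at most $96\kappa ST+1\leq s$ points, since $T\leq g$. By Lemma~\ref{lem:grover} and Jensen's inequality, each intermediate sample takes $\wt O(\sqrt{nS})$ evaluations in expectation, and the final one takes $\wt O(\sqrt{ns})$. Computing the weights of $m\leq\sqrt{nm}$ sampled points takes $m$ more evaluations, which is within the same bounds. Finally, the oracle is prepared on sets of expected total size $O(RTS)=O(\log n)\cdot S\log(n/\delta)$, and $\Tprep$ is linear.
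\end{proof}

Since $S\log(n/\delta)=O(s)$, this proves Theorem~\ref{thm:informal}.

\begin{remark}[One-sided oracles]\label{rem:onesided}
The upper bound on the oracle's answers was used only in Lemma~\ref{lem:refine}(a). Suppose instead that $\wt s_i(B,v)\in[s_i(B,v),1]$ is determined by $i$ and the weighted set $(B,v)$, and that $\sum_{i\in B}\wt s_i(B,v)\leq\kappa S$. Applying~\eqref{eq:insert} directly to $\wt s_i$ gives (a) again. Thus Theorem~\ref{thm:main} holds unchanged for such oracles.
\end{remark}

\section{General Weights}\label{sec:general}

This section is not used above. It recovers Theorems~C.3 and~C.7 of~\cite{swz25} from~\eqref{eq:insert} and Lemma~\ref{lem:sample}. Their Assumption~C.1, with the conventions stated after it, contains the following conditions.

\begin{assumption}\label{ass:weights}
Let $w(a,Y)\geq0$ be the weight of a point $a$ relative to a weighted set $Y$. There are $W$ and $G(\epsilon,\delta)\geq1/W$ such that the following hold for all unweighted sets $Y\subseteq Z\subseteq A$.
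\begin{enumerate}
\item[(W1)] $\sum_{a\in Z}w(a,Z)\leq W$.
\item[(W2)] $w(a,Y)\geq w(a,Z)$ for $a\in Y$.
\item[(W3)] If $u(a)\geq w(a,Z)$ on $Z$, then sampling $Z$ independently with probabilities $\min\{1,G(\epsilon,\delta)u(a)\}$ and reciprocal weights gives an $\epsilon$-coreset of $Z$ with probability at least $1-\delta$.
\item[(W4)] If $C$ is a $0.01$-coreset of $Z$, then $w(a,Z)/1.01\leq w(a,C)\leq w(a,Z)/0.99$ for all $a$.
\end{enumerate}
\end{assumption}

Sensitivities, $w(a,Y)=\sup\{\cost(a,x)/\cost(Y,x):\cost(Y,x)>0\}$, satisfy these conditions. (W1) is the hypothesis on total sensitivity, with $W=S_0$. (W2) and (W4) follow by comparing denominators at those $x$ with $\cost(a,x)>0$. (W3) is Lemma~\ref{lem:sample}, applied with the costs outside $Z$ set to zero.

The halving algorithm of~\cite{swz25} is as follows. Fix a constant $c\geq2$ (theirs is $1000$), and put
\[
\delta'=\frac{\delta}{2T},\quad s=4c\,G(\epsilon,\delta/2)W,\quad s'=4c\,G(0.01,\delta')W,\quad L=\max\{1,\lceil\log_2(n/s')\rceil\}\leq T.
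\]
Let $A_L=A$, and let $A_{t-1}$ keep each point of $A_t$ independently with probability $1/2$, using the random string. List $C_0=A_0$. For $t=1,\ldots,L$, define
\[
u_t(a)=\begin{cases}c\,w(a,C_{t-1}),&a\in A_{t-1},\\ c\,w(a,C_{t-1}\cup\{a\}),&a\in A_t\setminus A_{t-1},\end{cases}
\]
where $a$ is appended with weight one. Draw $C_t$ from $A_t$ as in (W3), using $u_t$ and the parameters $(0.01,\delta')$ if $t<L$, or $(\epsilon,\delta/2)$ if $t=L$. Each of $C_0,\ldots,C_L$ is obtained by \textsc{QSample} with error $\delta'/(L+1)$.

\begin{theorem}[Theorem C.3 of~\cite{swz25}]\label{thm:general}
Let $w$ satisfy Assumption~\ref{ass:weights}. Suppose that, for each set $Y$ that occurs, $w(a,Y)$ and $w(a,Y\cup\{a\})$ can be evaluated in time $\Tquery$ after a linear-time preparation costing $\Tprep(|Y|)$. Let $\mathcal F$ be the event that no call of \textsc{QSample} errs and that $C_t$ is a $0.01$-coreset of $A_t$ for all $t<L$. Then $\Pr[\mathcal F]\geq1-\delta/2$, and with probability at least $1-\delta$, $\mathcal F$ holds and $C_L$ is an $\epsilon$-coreset of $A$. Given $\mathcal F$, the expected size of $C_L$ is $O(s)$, the expected number of queries is $\wt O(\sqrt{n(s+s')})$, and the expected time is
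\[
O(L)\cdot\Tprep(s')+\wt O\big(\sqrt{n(s+s')}\big)\cdot\Tquery.
\]
\end{theorem}

\begin{proof}
For $a\in A_t$, let $y_t(a)=w(a,A_{t-1}\cup\{a\})$. By (W2), $y_t(a)\geq w(a,A_t)$. By~\eqref{eq:insert}, applied conditionally on $A_t$, and by (W1),
\[
\E\|y_t\|_1=2\,\E\sum_{a\in A_{t-1}}w(a,A_{t-1})\leq2W.
\]
Let $\mathcal E_t\supseteq\mathcal F$ be the event that $C_{t-1}$ is a $0.01$-coreset of $A_{t-1}$. Adding the same point to both sets preserves this property, so (W4) gives $y_t\leq u_t\leq2c\,y_t$ on $\mathcal E_t$.

Condition on all the sets $A_0,\ldots,A_L$ and on the samples before level $t$. On $\mathcal E_t$, the lower bound on $u_t$ and (W3) show that an exact sample at level $t$ fails with probability at most $\delta'$, or $\delta/2$ if $t=L$. The sampler errors total at most $\delta'$. Since $L\delta'\leq\delta/2$, both probability claims follow.

By the upper bound on $u_t$, the probability vector $\pi_t$ of level $t$ has $\E[\|\pi_t\|_1\mathbf 1_{\mathcal E_t}]\leq s'$ for $t<L$, and at most $s$ for $t=L$. Also $\E|A_0|\leq s'$. Lemma~\ref{lem:grover}, Jensen's inequality and the linearity of $\Tprep$ now give the stated bounds for the expected size, queries and time, each multiplied by $\mathbf 1_{\mathcal F}$. Dividing by $\Pr[\mathcal F]\geq1/2$ completes the proof.
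\end{proof}

\end{document}
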